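# Gaussian fluctuations and persistent hubs for network evolution with self-reinforcement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhamidi, van der Hofstad, den Hollander and Ray showed that self-reinforced preferential attachment trees converge locally in probability. We prove the second-order version of this theorem, for every shift $\delta>-1$ and every finite weighting of the degree history. Local convergence holds almost surely. Every bounded statistic of a fixed number of generations of descendants satisfies a central limit theorem with an explicit variance, which vanishes only for constant statistics. Counts of degrees, fringe trees and neighbourhoods satisfy a Berry–Esseen bound of the optimal order $n^{-1/2}$. We also find the exact asymptotics of the limiting degree probabilities, and show that the rescaled degrees have strictly positive and distinct limits, so that the ranking of the hubs eventually freezes.

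## 1. Introduction

Preferential attachment produces heavy tails by letting well-connected vertices attract new edges. When attractiveness builds up over time, as reputation does, the attachment rule should depend on the whole degree history. Dahiya and den Hollander [6] introduced such a *self-reinforced* rule, and Bhamidi, van der Hofstad, den Hollander and Ray [3] treated its affine version. The main theorem of [3] identifies the local limit, in probability. That paper also determines the tail of the limiting degree law up to constant factors, and shows that each rescaled degree has a limit with positive mean.

These results do not say how far a large tree is from its limit. They also allow the limit of a rescaled degree to vanish with positive probability, a question left open in [6, Section 1.4]. Without memory, such questions are answered with Pólya urns, which are not available here. We use instead a construction of the tree from independent choices.

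### 1.1. Network evolution with a memory profile

Fix $\delta>-1$ and a finite measure $\nu$ on $(0,1]$, normalised by $\int x\,\nu(dx)=1$. The tree $\mathcal T_n$ has vertices $0,\dots,n$ and root $0$, and $\mathcal T_1$ is a single edge. Let $d(v,l)$ be the degree of $v$ in $\mathcal T_l$. Put $f(0,l)=d(0,l)$, $f(v,l)=d(v,l)+\delta$ for $1\le v\le l$, and $f(v,l)=0$ for $v>l$. Vertex $n+1$ attaches to $v$ with probability proportional to
$$\theta(v,n)=\int f(v,\lceil nx\rceil)\,\nu(dx).\tag{1.1}$$

For $\nu(dx)=2\,dx$, this weight is proportional to $\sum_{l\le n}f(v,l)$, and we obtain the **self-reinforced model** of [3]. We give the root no shift because this makes the total weight equal to $n(n+1)(1+\delta/2)$, the value used in [3]. A unit mass at $1$ gives classical affine preferential attachment. Sliding windows and polynomial discounting of the past are also included.

### 1.2. Main contributions of this paper

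We strengthen all three theorems of [3], for every $\nu$.

1. Local convergence in probability becomes almost sure convergence with a rate, a non-degenerate central limit theorem, and a Berry–Esseen bound.
2. The two-sided tail bound becomes an exact asymptotic formula for the individual degree probabilities.
3. Positivity in mean of the degree limits becomes almost sure positivity. We also obtain the maximal degree and the persistence of hubs.

### 1.3. Outline

Section 2 states and discusses the results. Section 3 lists the tools we quote. Section 4 constructs the tree from independent choices and couples it to its limit. Section 5 proves the theorems.

## 2. Results

### 2.1. The limiting branching process

Put
$$g(x)=\nu((x,1]),\qquad q_0=\frac{1+\delta}{2+\delta},\qquad q_1=\frac1{2+\delta},\qquad \hat g(s)=\int_0^1x^{s-1}g(x)\,dx .$$
Then $g$ is a bounded non-increasing probability density, which vanishes on $[1,\infty)$. Since $\hat g$ decreases strictly, with $\hat g(0+)=\infty$ and $\hat g(1)=1$, there is a unique $\lambda\in(0,1)$ with $q_1\hat g(\lambda)=1$. Set $\phi=1/\lambda$. In the self-reinforced model, $g(x)=2(1-x)$ and $\lambda(\lambda+1)=2/(2+\delta)$, so $\phi$ is the exponent of [3].

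**Definition 2.1 (Limit tree).** An individual $w$ born at time $x_w>0$ carries two independent Poisson processes on $(x_w,\infty)$, with intensities $q_e\,g(x_w/x)\,dx/x$, $e=0,1$. The points of the first, its *vertex clock*, are births of children of $w$. The points of the second, its *edge clock*, are births of further children of the parent of $w$.

Let $\mathsf B_y(x)$ be the tree at time $x$ grown from one individual born at time $y$, whose edge clock is ignored. Let $U$ be uniform on $(0,1)$, put $\mathsf T=\mathsf B_U(1)$, and let $\varpi$ be the law of $\mathsf T$.

The construction is invariant under scaling of time. In logarithmic time the rates are bounded, so $\mathsf T$ is finite. For the self-reinforced model, the change of time $t=\log(x/U)$ gives the edge branching process of [3, Section 4]. Hence $\varpi$ is the fringe law found there.

Children are ordered by age, so vertices are indexed by Ulam–Harris words. Write $|w|$ for the generation of $w$ and $\mathbf t_w$ for the subtree of $\mathbf t$ rooted at $w$. Write $|\mathbf t|_r$ for the number of vertices in generations $0,\dots,r$.

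A function $h$ on finite ordered trees has *range $r\ge1$* if it is bounded and depends only on generations $0,\dots,r$. A *cylinder* is an event prescribing the number of children of each word in a finite prefix-closed set. We call $h$ *finitary* if it is a finite linear combination of indicators of cylinders. Indicators of a given degree or a given fringe tree are finitary.

Let $\mathcal T_n(v)$ be the subtree of descendants of $v$, and put
$$N_h(n)=\sum_{v=1}^n h(\mathcal T_n(v)),\qquad \varpi(h)=\mathbb E h(\mathsf T),\qquad \bar h(y)=\mathbb Eh(\mathsf B_y(1)).$$

Let $\Pi$ be the point measure of the birth times in generations $1,\dots,r$ of $\mathsf T$. Let $\rho(x)$ be the total rate at time $x$ of the clocks that feed these generations. Let $G_h$ be the density on $(0,1)$ of the signed measure
$$B\mapsto\mathbb E\Big[h(\mathsf T)\Big(\Pi(B)-\int_B\rho(x)\,dx\Big)\Big].$$
By Lemma 4.4 it exists, and $|G_h|\le2r\|h\|_\infty$. Define
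$$\sigma^2(h)=\mathbb E\big[(h(\mathsf T)-\bar h(U))^2\big]+2\,\mathbb E\Big[h(\mathsf T)\sum_{1\le|w|<r}\big(h(\mathsf T_w)-\bar h(x_w)\big)\Big]-\int_0^1G_h(x)^2\,dx.\tag{2.1}$$

### 2.2. Main results

**Theorem 2.2 (Strong local limit).** *Let $h$ have range $r$ and $|h|\le1$.*

*(a) For every $\alpha>\max(0,1-\phi/2)$, we have $|\mathbb EN_h(n)-n\varpi(h)|\le C_{r,\alpha}n^\alpha$. In particular the error is $o(\sqrt n)$. If $h$ is finitary, it is $O(\log n)$.*

*(b) For all $x>0$, $\ \mathbb P(|N_h(n)-\mathbb EN_h(n)|\ge x)\le2\exp(-x^2/(8r^2n))$.*

*Consequently $N_h(n)=n\varpi(h)+O(\sqrt{n\log n})$ almost surely. Moreover, $\mathcal T_n$ converges almost surely, in the extended fringe sense, to the sin-tree with fringe law $\varpi$.*

Write $d_K(F)$ for the Kolmogorov distance between $(F-\mathbb EF)/\sqrt{\operatorname{Var}F}$ and a standard normal variable.

**Theorem 2.3 (Gaussian fluctuations).** *Let $h$ have range $r$.*

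*(a) As $n\to\infty$, $\ n^{-1}\operatorname{Var}N_h(n)\to\sigma^2(h)$ and*
$$\frac{N_h(n)-n\varpi(h)}{\sqrt n}\ \xrightarrow{d}\ \mathcal N(0,\sigma^2(h)).$$

*(b) $\sigma^2(h)>0$ if and only if $h$ is not constant.*

*(c) If $h$ is finitary and not constant, then $d_K(N_h(n))=O(n^{-1/2})$.*

By the Cramér–Wold device, (a) holds jointly for finitely many $h$. By (b), the counts of finitely many distinct degrees, or of distinct fringe trees, have a non-singular limiting covariance matrix. The rate in (c) is optimal for counts, because an integer-valued variable with variance $O(n)$ has an atom of size at least $cn^{-1/2}$.

**Corollary 2.4 (Neighbourhood counts).** *Let $\mathbf b$ occur with probability $\pi_{\mathbf b}>0$ as the ball of radius $r\ge1$ in the limiting sin-tree. Let $N_{\mathbf b}(n)$ count the vertices of $\mathcal T_n$ whose $r$-ball is isomorphic to $\mathbf b$. Then $\mathbb EN_{\mathbf b}(n)=n\pi_{\mathbf b}+O(\log n)$, the ratio $\operatorname{Var}N_{\mathbf b}(n)/n$ has a positive limit, and $d_K(N_{\mathbf b}(n))=O(n^{-1/2})$.*

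Let $D(t)$ be one plus the number of children of the root of $\mathsf B_1(e^t)$. The limiting degree law is $p(k)=\int_0^\infty e^{-t}\,\mathbb P(D(t)=k)\,dt$.

**Theorem 2.5 (Exact power law).** *The limit $W=\lim_{t\to\infty}e^{-\lambda t}D(t)$ exists almost surely, has positive mean, and has finite moments of all orders. As $k\to\infty$,*
$$p(k)\sim\phi\,\mathbb E[W^\phi]\,k^{-\phi-1}.$$

**Theorem 2.6 (Hubs).** *The following hold almost surely.*

*(a) For every $v\ge0$, $\ n^{-1/\phi}d(v,n)\to\zeta_v\in(0,\infty)$. The $\zeta_v$ are pairwise distinct, and their laws have no atoms.*

*(b) For every $s>\phi$, the sequence $(n^{-1/\phi}d(v,n))_{v\ge0}$, padded with zeros, converges in $\ell^s$. In particular, $n^{-1/\phi}\max_vd(v,n)\to\max_v\zeta_v$.*

*(c) For every $k$, the ordered list of the $k$ vertices of largest degree is eventually constant.*

### 2.3. Intuition for the variance

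The first term of (2.1) is the variance that independent subtrees with prescribed birth times would have. The second accounts for nested subtrees. Disjoint subtrees interact only because exactly one vertex arrives at each step. This creates covariances of order $1/n$, which add up to the negative third term.

As a check, take the leaves of the classical model with $\delta=0$. Then $\bar h(y)=\sqrt y$ and $G_h(x)=-\sqrt x/3$, so (2.1) gives the known value $\frac16-\frac1{18}=\frac19$.

### 2.4. Discussion

The closest earlier results are Theorems 2.2, 2.4 and 2.5 of [3], and the work of Banerjee, Bhamidi, Dey and Sakanaveeti [2] on macroscopic delays. Rule (1.1) amounts to choosing a past time $l$ with probability proportional to $l\,\nu((\frac{l-1}n,\frac ln])$ and applying ordinary preferential attachment to $\mathcal T_l$. So it is a delay model, up to rounding.

For $\delta\ge0$, [2] obtains local convergence in probability, tail exponents and the scaling of the root degree. The edge branching process originates there. That paper also allows delays corresponding to unbounded $g$, which we do not treat. We know of no earlier central limit theorem for the local statistics of either model.

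Without memory, asymptotic normality of fringe tree counts is due to Holmgren, Janson and Šileikis [9], and Theorems 2.5 and 2.6 are classical (see [7, 13]).

The construction in Section 4 is the redirection mechanism of Krapivsky and Redner [11], run on a variant of the scaled attachment trees of Devroye, Fawzi and Fraiman [8]. The martingales in Sections 5.3 and 5.4 are modelled on Nerman's [14].

The restriction to descendants in Theorem 2.2 cannot simply be dropped. Count the vertices whose parent has an even number of children. By Theorem 2.6, this count has infinitely many jumps of order $n^{1/\phi}$. So the almost sure error bound fails for it when $\phi<2$, which in the self-reinforced model means $\delta<2/3$.

## 3. Notation and tools

The constants $c,C\in(0,\infty)$ may depend on $\nu$, $\delta$ and other fixed parameters, but never on $n$ or on vertex labels.

Let $X$ be a vector of at most $n$ independent variables and $X'$ an independent copy. Let $X^A$ be $X$ with the coordinates in $A$ taken from $X'$. For $m\notin A$, put $\Delta_mF(X^A)=F(X^A)-F(X^{A\cup\{m\}})$.

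**(T1) Efron–Stein and bounded differences** [4]. We have $\operatorname{Var}F\le\frac12\sum_m\mathbb E(\Delta_mF)^2$. If $|\Delta_mF|\le B$ for all $m$, then $\mathbb P(|F-\mathbb EF|\ge x)\le2e^{-2x^2/(nB^2)}$.

**(T2) Normal approximation** (Lachièze-Rey and Peccati [12, Theorem 4.2], building on Chatterjee [5]). There are deterministic weights $\kappa_A\ge0$, with $\sum_{A\not\ni m}\kappa_A=1$ for each $m$, such that the following holds. Put
$$T=\frac12\sum_m\sum_{A\not\ni m}\kappa_A\,\Delta_mF(X)\,\Delta_mF(X^A),$$
and define $T'$ in the same way with $|\Delta_mF(X^A)|$ as the last factor. If $|\Delta_mF|\le B$ for all $m$, then
$$d_K(F)\le\frac{\sqrt{\operatorname{Var}T}+\sqrt{\operatorname{Var}T'}}{\operatorname{Var}F}+\frac{nB^3}{(\operatorname{Var}F)^{3/2}}.$$

**(T3) Wiener's Tauberian theorem** [10, Chapter II]. Let $z$ be bounded, and let $\Psi\in L^1(\mathbb R)$ have a Fourier transform without real zeros. If $\Psi*z(t)\to a\int\Psi$ as $t\to\infty$, then $k*z(t)\to a\int k$ for every $k\in L^1(\mathbb R)$.

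**(T4) Kolmogorov–Rogozin inequality** [15]. If $X_1,\dots,X_L$ are independent and none has an atom larger than $1-c$, then their sum has no atom larger than $C(cL)^{-1/2}$.

## 4. Alternate description via independent choices

Give each vertex $j\ge1$ two *tokens* of index $j$. The vertex token $(j,0)$ is owned by $j$, and the edge token $(j,1)$ is owned by the parent of $j$. For $1\le j<m$, put
$$b(j,m)=g\Big(\frac{j-1}{m-1}\Big)\Big/\sum_{i=0}^{m-2}g\Big(\frac i{m-1}\Big).$$

**Lemma 4.1 (Independent choices).** *Let $\xi_2,\xi_3,\dots$ be independent, with $\mathbb P(\xi_m=(j,e))=q_e\,b(j,m)$. Attaching each $m$ to the owner of $\xi_m$ produces the process $(\mathcal T_n)$.*

*Proof.* Give vertex tokens weight $1+\delta$ and edge tokens weight $1$. Then $f(v,l)$ is the total weight of the tokens of index at most $l$ owned by $v$. A token of index $j$ therefore contributes to $\theta(v,n)$ its weight times $\nu\{x:\lceil nx\rceil\ge j\}=g((j-1)/n)$. These contributions do not depend on the tree. ∎

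We use this construction from now on, with $X=(\xi_2,\dots,\xi_n)$ and $\mathcal F_m=\sigma(\xi_2,\dots,\xi_m)$.

The *progeny* of a token is the smallest set containing every vertex that picks this token or the edge token of a member of the set. The *cluster* of $m$ consists of $m$ and the progeny of $(m,1)$. The children of $v\ge1$ form the progeny of $(v,0)$, and the children of $0$ form the cluster of $1$.

Call $v$ a *near ancestor* of $u$ if $v=u$ or $v$ is an ancestor of $u$ at distance less than $r$.

**Lemma 4.2 (Changing one choice).** *Suppose that changing $\xi_m$ changes its owner from $u$ to $u'$. Then the first $r$ generations below $v$ change only if $v$ is a near ancestor of $u$ or $u'$. If $v$ is not a near ancestor of $u'$, they can only lose vertices. In particular, $|\Delta_mF|\le4r$ whenever $F=\sum_vh_v(\mathcal T_n(v))$ with all $h_v$ of range $r$ and $|h_v|\le1$.*

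*Proof.* The cluster of $m$ does not depend on $\xi_m$. Its members move from parent $u$ to parent $u'$, and no other vertex changes parent. Since $u,u'<m$, their ancestors are unchanged. The claims follow by induction on the generation, and there are at most $2r$ near ancestors. ∎

Fix $x_0\in(0,1)$ with $g(x_0)>0$, and put $\beta(y,m)=\int_{m-1}^mg(y/x)\,dx/x$.

**Lemma 4.3 (Kernel estimates).** *We have $b(j,m)\le C/m$, and $b(j,m)\ge c/m$ if $j\le x_0m$. For $j\ge2$ and $y\in(j-1,j]$,*
$$\sum_{m>j}|b(j,m)-\beta(y,m)|\le C/j.\tag{4.1}$$

*Proof.* By monotonicity, the denominator of $b(j,m)$ lies in $[m-1,m-1+g(0)]$. This gives the first two bounds, and also
$$|b(j,m)-\beta(y,m)|\le Cm^{-2}+m^{-1}\nu\big(\big(\tfrac{j-1}m,\tfrac j{m-1}\big]\big).$$
A point $z\in(0,1]$ lies in the last interval only if $(j-1)/z<m\le1+j/z$. There are at most $3/z$ such $m$, and each has $1/m\le z/(j-1)$. Integrating against $\nu(dz)$ proves (4.1). ∎

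**Lemma 4.4 (Generations of the limit).** *(a) The birth times in each generation of $\mathsf T$ have Lebesgue measure on $(0,1)$ as their mean measure. In particular, $\mathbb E|\mathsf T|_r=r+1$ and $\mathbb E\rho(x)=r$.*

*(b) For $s>\lambda$, the sum $Y=\sum_{|w|\le r}(y/x_w)^s$, taken over $\mathsf B_y(\infty)$, has a finite second moment, which does not depend on $y$.*

*Proof.* (a) The map $\varrho\mapsto\int_0^x\varrho(y)g(y/x)\,dy/x$ fixes constants. One passes to the next generation by one vertex-clock step followed by $k\ge0$ edge-clock steps. The total weight is $q_0\sum_kq_1^k=1$.

(b) Let both clocks of the initial individual run. Let $Y_i$ be the corresponding sum over the individuals reached with at most $i$ vertex-clock steps, and put $Y_{-1}=0$. Then $Y\le Y_r$. Campbell's formulas give
$$\mathbb EY_i=1+\hat g(s)\,(q_1\mathbb EY_i+q_0\mathbb EY_{i-1}),\qquad\operatorname{Var}Y_i=\hat g(2s)\,(q_1\mathbb EY_i^2+q_0\mathbb EY_{i-1}^2).$$
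If the total number of steps is capped, all moments are finite and these relations hold with $\le$. Since $q_1\hat g(2s)<q_1\hat g(s)<1$, induction on $i$ gives bounds independent of the cap. ∎

Let $I$ be a prefix-closed set of words. The *$I$-exploration* from $v$ discovers, in order of arrival, the descendants of $v$ whose parent has its word in $I$. It records their labels and their tokens. Call a token *watched* if its owner has its word in $I$. Then $m$ is discovered exactly when $\xi_m$ is watched.

The same exploration is defined for $\mathsf B_y(n)$, with clocks as tokens and with $\lceil x_w\rceil$ as the label of $w$.

**Lemma 4.5 (Coupling).** *Let $2\le v\le n$ and $y\in(v-1,v]$. The explorations of $\mathcal T_n(v)$ and $\mathsf B_y(n)$ can be coupled so that they differ with probability at most*

*(a) $Cv^{-2s}n^{2s-1}$, if $I$ consists of all words of length less than $r$ and $\max(\lambda,\frac12)<s<1$;*

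*(b) $C_K/v$, if both are stopped once more than $K$ vertices have been discovered.*

*Proof.* Let $Z(x)$ count the root and the individuals discovered in $\mathsf B_y$ by time $x$. A birth in $(y,v]$ has probability at most $C/v$.

Suppose the explorations agree up to time $m-1$. At most $2Z(m-1)$ tokens are then watched. In the tree, the token $(\lceil x_w\rceil,e)$ is picked by $m$ with probability $q_eb(\lceil x_w\rceil,m)$. In the limit process, the corresponding clock rings a Poisson number of times in $(m-1,m]$, with mean $q_e\beta(x_w,m)$. Two or more discoveries in this interval, including those due to newborn individuals, have probability at most $C(Z(m-1)/m)^2$.

So step $m$ can be coupled to fail with probability at most
$$\sum_w|b(\lceil x_w\rceil,m)-\beta(x_w,m)|+C(Z(m-1)/m)^2.$$
Summing over $m$ and using (4.1), the total failure probability is at most
$$C\,\mathbb E\Big[\sum_w\frac1{\lceil x_w\rceil}+\sum_{m=v}^n\frac{Z(m)^2}{m^2}\Big].$$
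In case (b), $Z\le K+2$. In case (a), $Z(m)\le(m/y)^sY$ and $\sum_w1/x_w\le Y/y$, so Lemma 4.4(b) applies. ∎

## 5. Proofs

### 5.1. Strong local limit: Proof of Theorem 2.2

By scaling,
$$n\varpi(h)=\sum_{v=1}^n\int_{v-1}^v\mathbb Eh(\mathsf B_y(n))\,dy.$$
Lemma 4.5(a) therefore bounds the bias by
$$C\sum_{v\le n}\min(1,v^{-2s}n^{2s-1})\le Cn^{1-1/(2s)}.$$
Taking $s$ close to $\max(\lambda,\frac12)$ gives the first claim of (a). A cylinder is decided by a stopped exploration. So for finitary $h$, Lemma 4.5(b) gives the bound $C\sum_{v\le n}1/v$.

Part (b) follows from Lemma 4.2 and (T1). The almost sure bound then follows from the Borel–Cantelli lemma.

For extended fringes, forget the ordering. Let $Q(\mathbf s,\mathbf t)$ count the children of the root of $\mathbf s$ whose subtree is $\mathbf t$. Given their birth times, the subtrees of the children in $\mathsf T$ are independent copies of the limit process. Lemma 4.4(a) thus gives $\sum_{\mathbf s}\varpi(\mathbf s)Q(\mathbf s,\mathbf t)=\varpi(\mathbf t)$.

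Consider the vertices whose $i$-th ancestor has subtree $\mathbf t_i$ for $i=0,\dots,k$. Their number is the number of fringe copies of $\mathbf t_k$ times $\prod_{i=1}^kQ(\mathbf t_i,\mathbf t_{i-1})$. Their proportion therefore converges almost surely to $\varpi(\mathbf t_k)\prod_{i=1}^kQ(\mathbf t_i,\mathbf t_{i-1})$. These limits sum to one, and they define the law of the sin-tree [1]. ∎

### 5.2. Gaussian fluctuations: Proof of Theorem 2.3

Assume $|h|\le1$. The proof has six steps.

**1. Truncation.** Given $\eta\in[0,1)$ and $K\ge1$, call $v$ *exceptional* if $v\le\eta n$ or $|\mathcal T_n(v)|_r>K$. Let $F^{\eta,K}$ be the contribution of the other vertices to $N_h(n)$.

Suppose that resampling $\xi_m$ changes $N_h-F^{\eta,K}$. By Lemma 4.2, in at least one of the two configurations, $m$ lies in the first $r$ generations below an exceptional vertex. Both configurations have the same law, so (T1) gives
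$$\operatorname{Var}(N_h-F^{\eta,K})\le16r^2\,\mathbb E\sum_{v\text{ exceptional}}|\mathcal T_n(v)|_r.$$
The sum over all $v\ge1$ is at most $(r+1)n$. We subtract the sum over the non-exceptional vertices, whose mean is computed by Lemma 4.5. Since $\mathbb E|\mathsf T|_r=r+1$, we get
$$\limsup_{n\to\infty}\frac{\operatorname{Var}(N_h-F^{\eta,K})}n\le16r^2\,\mathbb E\big[|\mathsf T|_r;\ U\le\eta\text{ or }|\mathsf T|_r>K\big].\tag{5.1}$$
The right side tends to zero as $\eta\downarrow0$ and $K\to\infty$.

**2. Covariances.** In this step and the next, fix $\eta>0$ and $K$, and replace $h$ by $h\mathbf 1\{|\cdot|_r\le K\}$. All labels lie in $(\eta n,n]$. Write $h_v=h(\mathcal T_n(v))$.

A *record* $O$ is a possible outcome of exploring $r$ generations below a given vertex. It determines the set $V$ of discovered vertices and the subset $A$ of those in generations less than $r$. It also determines the total probability $a(m)$ of the tokens watched at step $m$. If $h(O)\ne0$, then $|V|\le K$ and $a(m)=O(1/n)$. By independence,
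$$\mathbb P(O)=\prod_{m\in V}\mathbb P(\xi_m=\text{the recorded token})\prod_{m\notin V}(1-a(m)).$$

Let $O,O'$ be records from $u<v$, with $h(O)h(O')\neq0$ and $v\notin A$. They can occur together only if $V\cap V'=\emptyset$, since otherwise $v$ would belong to $A$. In that case their watched tokens are disjoint, and
$$\begin{aligned}\frac{\mathbb P(O,O')}{\mathbb P(O)\mathbb P(O')}&=\prod_{m\in V}\frac1{1-a'(m)}\prod_{m\in V'}\frac1{1-a(m)}\prod_{m\notin V\cup V'}\frac{1-a(m)-a'(m)}{(1-a(m))(1-a'(m))}\\&=1+\sum_{m\in V}a'(m)+\sum_{m\in V'}a(m)-\sum_ma(m)a'(m)+O(n^{-2}).\end{aligned}$$

Now allow all pairs of records with $h(O)h(O')\ne0$, and put $J=\mathbf 1\{v\in A\}+|V\cap V'|$. Distinguishing the cases $J=0$, $J=1$ and $J\ge2$, we find
$$\mathbf 1\{v\notin A\}\frac{\mathbb P(O,O')}{\mathbb P(O)\mathbb P(O')}=1-\mathbf 1\{v\in A\}-\sum_m\big(\mathbf 1_V(m)-a(m)\big)\big(\mathbf 1_{V'}(m)-a'(m)\big)+\mathrm{err},$$
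where $|\mathrm{err}|\le C(n^{-2}+n^{-1}\mathbf 1\{J\ge1\}+\mathbf 1\{J\ge2\})$.

While a record has at most $K$ vertices, a given label joins it with conditional probability $O(1/n)$. So for two *independent* records of this size, $J\ge1$ has probability $O(n^{-1})$ and $J\ge2$ has probability $O(n^{-2})$. Multiplying by $h(O)h(O')\mathbb P(O)\mathbb P(O')$ and summing gives
$$\operatorname{Cov}(h_u,h_v)=\mathbb E\big[h_u\mathbf 1\{v\in A_u\}(h_v-\mathbb Eh_v)\big]-\sum_m\gamma_u(m)\gamma_v(m)+O(n^{-2}).$$
Here the subscript $u$ refers to the actual record from $u$, and
$$\gamma_u(m)=\mathbb E\big[h_u\big(\mathbf 1\{m\in V_u\}-a_u(m)\big)\big]=O(1/n).$$
Summing over $u$ and $v$, we obtain
$$\operatorname{Var}F^{\eta,K}=\sum_v\operatorname{Var}h_v+2\sum_u\mathbb E\Big[h_u\sum_{v\in A_u}(h_v-\mathbb Eh_v)\Big]-\sum_m\Big(\sum_u\gamma_u(m)\Big)^2+O(1).\tag{5.2}$$

**3. The limiting variance.** Apply Lemma 4.5(a) with $2r$ generations. The coupling fails with probability $O(1/n)$. In particular, $\mathbb Eh_v=\bar h(y/n)+O(1/n)$ for every $y\in(v-1,v]$. After division by $n$, the first two terms of (5.2) therefore converge to those of (2.1), with $\mathbf 1\{U>\eta\}$ inserted.

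Let $G^\eta$ be defined like $G_h$, with the same indicator inserted. Suppose the coupling succeeds and $h_u\ne0$. Then the discovered labels agree, and (4.1) gives
$$\sum_m\Big|a_u(m)-\int_{m-1}^m\rho\Big|=O(1/n),$$
where $\rho$ is the rate for $\mathsf B_y$. Failure of the coupling contributes $O(1/n)$ as well, because the number of labels and the total rate are bounded wherever $h\ne0$. Integrating over $y$ and summing over $u$ yields
$$\sum_m\Big|\sum_u\gamma_u(m)-n\int_{(m-1)/n}^{m/n}G^\eta\Big|=O(1).$$
Both expressions inside the absolute value are bounded, and the cell averages of $G^\eta$ converge to $G^\eta$ in $L^2$. Hence the third sum in (5.2), divided by $n$, tends to $\int(G^\eta)^2$.

Now let $\eta\downarrow0$ and $K\to\infty$. The first two terms converge by dominated convergence. The densities converge in $L^1$ and are bounded by $2r$, so they converge in $L^2$. Together with (5.1), this proves $n^{-1}\operatorname{Var}N_h(n)\to\sigma^2(h)$ for the original $h$.

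**4. Non-degeneracy.** A constant $h$ has zero variance, so let $h$ be non-constant. Put $H(\mathbf t)=\sum_{w\in\mathbf t}h(\mathbf t_w)$. For $w\in\mathbf t$ with $|w|\ge r-1$, let $\partial(\mathbf t,w)$ be the increase of $H$ when $w$ receives a new youngest child.

We claim that $\partial$ is not constant. Otherwise, subtracting a constant from $h$ makes $\partial\equiv0$. Hang $\mathbf t$ below a path of $r$ vertices. The value of $H$ on the resulting tree does not depend on $\mathbf t$, and it differs from $H(\mathbf t)$ by at most $r\|h\|_\infty$. So $H$ is bounded.

A root with $L$ subtrees equal to $\mathbf s$ has $H=LH(\mathbf s)+O(1)$. Letting $L\to\infty$ gives $H\equiv0$. Since $h(\mathbf t)=H(\mathbf t)-\sum_{|w|=1}H(\mathbf t_w)$, we get $h\equiv0$, a contradiction.

Choose $(\mathbf t_1,w_1)$ and $(\mathbf t_2,w_2)$ with increments $\partial_1\ne\partial_2$. Let $\mathbf t$ be a root with subtrees $\mathbf t_1$ and $\mathbf t_2$. Let $L_m$ count the fringe copies of $\mathbf t$ in $\mathcal T_{m-1}$ whose labels are all at most $x_0m$.

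With positive probability, $\mathsf T=\mathbf t$ and all its births precede $x_0/2$. Indeed, the rates are bounded, and each vertex clock has positive rate once its owner is old enough. Hence $\mathbb EL_m\ge cm$ for large $m$, by Lemma 4.5(b).

Let $E_m$ be the event that $\xi_m$ is the vertex token of $w_1$ in one of these copies, and $\xi_m'$ is the vertex token of $w_2$ in one of them. By Lemma 4.3, $\mathbb P(E_m)\ge c\,\mathbb E[L_m^2]/m^2\ge c'$.

Take $(1-\varepsilon)n\le m\le n$. On $E_m$, we have $\Delta_mN_h=\partial_1-\partial_2$ unless a later vertex picks a token indexed by $m$ or by a vertex of the chosen copies. That has conditional probability at most $C\varepsilon$, and $|\Delta_mN_h|\le4r$ always. For a small fixed $\varepsilon$, the martingale decomposition of the variance gives
$$\operatorname{Var}N_h(n)=\frac12\sum_m\mathbb E\Big[\mathbb E[\Delta_mN_h\mid\mathcal F_m,\xi'_m]^2\Big]\ge\frac{(\partial_1-\partial_2)^2}8\sum_{(1-\varepsilon)n\le m\le n}\mathbb P(E_m)\ge cn.$$
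This proves (b).

**5. The Berry–Esseen bound.** Let $h$ be finitary and non-constant, and let each of its cylinders prescribe at most $K$ children in total. By (T2), Lemma 4.2 and Step 4, it suffices to show that $\operatorname{Var}T$ and $\operatorname{Var}T'$ are $O(n)$.

Take four independent copies of $X$. Form a graph $\mathcal G$ on $\{1,\dots,n\}$ by joining each $m$ to the indices of its four tokens. Consider any configuration whose coordinates are taken from these copies. The $i$-th vertex discovered from $v$ is within $\mathcal G$-distance $i$ of $v$. So the summand of $v$ in $N_h$ depends only on the coordinates within distance $K+1$ of $v$.

It follows that $\Delta_mN_h$ is unaffected by changing a coordinate at distance more than $L=2K+2$ from $m$. Replacing $(\xi_i,\xi_i')$ by the other two copies therefore changes $T$ and $T'$ by at most $C|B_L(i)|$, where $B_L(i)$ is the $L$-ball in $\mathcal G$. By (T1), both variances are at most $C\,\mathbb E\sum_i|B_L(i)|^2$.

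The sum $\sum_i|B_L(i)|^2$ is at most a constant times the number of subtrees of $\mathcal G$ with at most $2L+1$ vertices. A given labelled tree is present with probability at most $\prod_{\{i,j\}}C/\max(i,j)$, the product running over its edges. This is because edges with the same larger endpoint must come from different copies.

For $0<\alpha<1$,
$$\sum_{j\le n}\frac{(n/j)^\alpha}{\max(i,j)}\le\Big(\frac1\alpha+\frac1{1-\alpha}\Big)(n/i)^\alpha.$$
Fix a tree shape with $\ell$ vertices, and insert a factor $(n/j)^{1/(2\ell)}\ge1$ for each vertex $j$. Sum out the leaves one at a time. Each leaf passes its exponent to its neighbour, and we end with $C\sum_{i\le n}(n/i)^{1/2}\le Cn$. This proves (c).

**6. The central limit theorem.** The function $h^K=h\mathbf 1\{|\cdot|_r\le K\}$ is finitary. By Steps 3 and 5, $(N_{h^K}-\mathbb EN_{h^K})/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2(h^K))$; this is trivial if $h^K\equiv0$. The $L^2$ bound (5.1), with $\eta=0$, lets us send $K\to\infty$. Finally, Theorem 2.2(a) allows centring at $n\varpi(h)$. ∎

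*Proof of Corollary 2.4.* Attach one extra vertex above the root of $\mathbf t$. Let $h(\mathbf t)$ count the vertices in generation $r-1$ of $\mathbf t$ whose $r$-ball in this enlarged tree is $\mathbf b$. Then $h$ is finitary. It is not identically zero, and it vanishes when the root has more than $|\mathbf b|$ children. So it is not constant.

The sum $N_h(n)$ counts the vertices of depth at least $r$ with ball $\mathbf b$. If a vertex of smaller depth has ball $\mathbf b$, then all its ancestors have degree at most $|\mathbf b|$. Hence $|N_{\mathbf b}(n)-N_h(n)|\le C$, and Theorems 2.2 and 2.3 apply. ∎

### 5.3. Hubs: Proof of Theorem 2.6

Put $\mu(t)=q_1g(e^{-t})$. This function is bounded, non-decreasing and zero for $t\le0$. Moreover, $e^{-\lambda t}\mu(t)$ is a probability density. Define
$$\Psi(t)=\mathbf 1\{t\ge0\}\int_t^\infty e^{-\lambda s}\mu(s)\,ds,\qquad\kappa=\lambda\int\Psi.$$

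**Lemma 5.1.** *Let $A$ be non-decreasing, right-continuous and zero on $(-\infty,0)$, and suppose that $z(t)=e^{-\lambda t}A(t)$ is bounded. If $\int_{[0,t]}e^{-\lambda s}\Psi(t-s)\,dA(s)\to\ell$, then $z(t)\to\ell/\kappa$.*

*Proof.* The integral is bounded in $t$. Convolving it with $e^{-\lambda t}\mathbf 1\{t\ge0\}$ shows that $\Psi*z(t)\to\ell/\lambda$.

The Fourier transform of $\Psi$ is positive at $0$. At $\omega\ne0$ it equals $(1-\chi(\omega))/(i\omega)$, where $\chi$ is the Fourier transform of a probability density. So it has no real zeros.

By (T3), the averages of $z$ over $[t,t+\varepsilon]$ and over $[t-\varepsilon,t]$ tend to $\ell/\kappa$. Since $z(t+s)\ge e^{-\lambda s}z(t)$ for $s\ge0$, letting $\varepsilon\downarrow0$ proves the claim. ∎

**Proposition 5.2.** *Let $\mathcal C_n$ be the progeny of the token $(j,e)$ at time $n$, and put $D_n=1+|\mathcal C_n|$. Then $n^{-\lambda}D_n$ converges almost surely to a limit in $(0,\infty)$. For every $s\ge1$,*
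$$\mathbb E\sup_{n\ge j}(n^{-\lambda}D_n)^s\le C_s\,j^{-s\lambda}.\tag{5.3}$$

*Proof.* For $l\le n$, put $\psi(l,n)=\sum_{m>n}b(l,m)m^{-\lambda}$. Lemma 4.3 gives $cn^{-\lambda}\le\psi(l,n)\le Cn^{-\lambda}$. For $l\ge2$, it also gives
$$q_1\psi(l,n)=l^{-\lambda}\Psi(\log(n/l))+O(n^{-\lambda}/l).\tag{5.4}$$
Define
$$M_n=q_e\psi(j,n)+q_1\sum_{l\in\mathcal C_n}\psi(l,n),\qquad\text{so that}\qquad cn^{-\lambda}D_n\le M_n\le Cn^{-\lambda}D_n.$$

Let $a_n=\mathbb P(n\in\mathcal C_n\mid\mathcal F_{n-1})$. Then $a_n\le CD_{n-1}/n\le Cn^{\lambda-1}M_{n-1}$, and
$$M_n-M_{n-1}=\mathbf 1\{n\in\mathcal C_n\}\,q_1\psi(n,n)-a_nn^{-\lambda}.$$
By (5.4), $q_1\psi(n,n)=n^{-\lambda}(1+O(1/n))$. Hence, for integers $i\ge2$,
$$\begin{aligned}\big|\mathbb E[M_n-M_{n-1}\mid\mathcal F_{n-1}]\big|&\le Cn^{-2}M_{n-1},\\ \mathbb E\big[|M_n-M_{n-1}|^i\mid\mathcal F_{n-1}\big]&\le C_i\,n^{-1-(i-1)\lambda}M_{n-1}.\end{aligned}\tag{5.5}$$

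For integer $s$, the binomial theorem now gives
$$\mathbb EM_n^s\le(1+Cn^{-2})\,\mathbb EM_{n-1}^s+C\sum_{i=2}^sn^{-1-(i-1)\lambda}\,\mathbb EM_{n-1}^{s-i+1}.$$
Since $M_j\le Cj^{-\lambda}$, induction on $s$ yields $\sup_n\mathbb EM_n^s\le C_sj^{-s\lambda}$. By (5.5), the total variation of the predictable part of $M$ has $L^s$ norm $O(j^{-\lambda})$. Doob's inequality for the martingale part proves (5.3) for integer $s\ge2$, and hence for all $s\ge1$. It also follows that $M_n$ converges almost surely to a finite limit $M_\infty$.

For positivity, (5.5) gives $\mathbb E[M_l\mid\mathcal F_n]\le CM_n$ for $l\ge n$. Summing the drifts and the conditional variances, we get
$$\mathbb E\big[|M_\infty-M_n|\mid\mathcal F_n\big]\le CM_n/n+C(n^{-\lambda}M_n)^{1/2}.$$
Markov's inequality then yields
$$\mathbb P(M_\infty=0\mid\mathcal F_n)\le C/n+CD_n^{-1/2}.$$
The events $\{\xi_m=(j,e)\}$ are independent and have probability at least $c/m$ for large $m$. So $D_n\to\infty$ almost surely. Taking expectations shows that $\mathbb P(M_\infty=0)=0$.

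Finally, let $A(t)=|\mathcal C_{\lfloor e^t\rfloor}|$ for $t\ge\log j$, and $A(t)=0$ otherwise. Since $D_n=O(n^\lambda)$ and $\lambda<1$, we have $\sum_{l\in\mathcal C_\infty}1/l<\infty$. By (5.4), the integral in Lemma 5.1 at $t=\log n$ equals $M_n+O(n^{-\lambda})$. Since $|\Psi'(t)|\le Ce^{-\lambda t}$ for $t>0$, it varies by $O(1/n)$ on $[\log n,\log(n+1))$. The lemma gives $n^{-\lambda}D_n\to M_\infty/\kappa$. ∎

Apply the proposition to the token $(v,0)$ when $v\ge1$, and to $(1,1)$ when $v=0$. This proves that $\zeta_v$ exists and is positive. Applying it to $(m,1)$ shows that the size of the cluster of $m$, divided by $n^\lambda$, tends to some $\omega_m>0$.

Fix $v\ne v'$, and let $\mathfrak a,\mathfrak a'$ be the two tokens just used for them. For $m\ge m_0$, with $m_0\ge2$ large, each is picked with probability between $c/m$ and $C/m$. So the set
$$S=\{m\ge m_0:\xi_m\in\{\mathfrak a,\mathfrak a'\}\}=\{m_1<m_2<\cdots\}$$
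is infinite.

Condition on $S$ and on $(\xi_m)_{m\notin S}$. This determines the clusters of the members of $S$, since none of them picks an edge token of index at least $2$. These clusters are disjoint. Each is attached to $v$ or to $v'$, independently, with both probabilities at least $c$. For every $L$, we can therefore write
$$\zeta_v-\zeta_{v'}=\sum_{l=1}^L\epsilon_l\,\omega_{m_l}+Y_L,$$
where the signs $\epsilon_1,\dots,\epsilon_L$ and the remainder $Y_L$ are conditionally independent. By (T4), $\mathbb P(\zeta_v=\zeta_{v'})\le CL^{-1/2}$ for every $L$, so this probability is zero. The same argument with $\epsilon_l\in\{0,1\}$ shows that $\zeta_v$ has no atoms. This proves (a).

For $s>\phi$, (5.3) gives $\sum_v\sup_n(n^{-\lambda}d(v,n))^s<\infty$ almost surely. Dominated convergence proves (b). In particular, the convergence is uniform in $v$, and $\zeta_v\to0$. The $\zeta_v$ are positive and distinct, so the $k$ largest are separated from each other and from the rest. This proves (c). ∎

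### 5.4. Exact power law: Proof of Theorem 2.5

**1. Convergence.** Put $W^*=\sup_te^{-\lambda t}D(t)$. Apply Lemma 4.5(a) with $r=1$, $y=v$ and $n=\lceil ve^{t_1}\rceil$. Outside an event of probability $O(1/v)$,
$$\sup_{t\le t_1}e^{-\lambda t}D(t)\le2\sup_{l\ge v}(v/l)^\lambda d(v,l).$$
Let $v\to\infty$ and then $t_1\to\infty$. By (5.3), all moments of $W^*$ are finite.

Let $0=\tau_0<\tau_1<\cdots$ be such that $D=k$ on $[\tau_{k-1},\tau_k)$. The jump rate of $D$ is
$$R(t)=(1+\delta)\mu(t)+\sum_{i\ge1}\mu(t-\tau_i)\le CD(t).$$
The process
$$M(t)=\delta\Psi(t)+\sum_{i\ge0}e^{-\lambda\tau_i}\Psi(t-\tau_i)=1+\delta+\int_{(0,t]}e^{-\lambda s}\big(dD(s)-R(s)\,ds\big)$$
is a martingale dominated by $CW^*$. Lemma 5.1 gives $e^{-\lambda t}D(t)\to W=M(\infty)/\kappa$. In particular, $\mathbb EW=(1+\delta)/\kappa>0$.

Write $\mu(t)=\tilde\nu([0,t))$ for a finite measure $\tilde\nu$. Then $\int e^{-\lambda u}\tilde\nu(du)=\lambda$, and
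$$R(t)=\delta\mu(t)+\int D((t-u)-)\,\tilde\nu(du).$$
By dominated convergence, $e^{-\lambda t}R(t)\to\lambda W$.

**2. Waiting times.** By the time-change theorem for point processes, the variables $\mathcal E_k=\int_{\tau_{k-1}}^{\tau_k}R(t)\,dt$ are independent standard exponentials. Moreover, $\mathcal E_k$ is independent of the history up to $\tau_{k-1}$. Since $R\le CD$, we have $\tau_i-\tau_{i-1}\ge\mathcal E_i/(Ci)$.

Choose $t_0$ with $\mu(t_0)>0$, and then $\varepsilon$ with $\log(1/\varepsilon)\ge2Ct_0$. By a Chernoff bound, the event
$$\mathcal A_k=\{\tau_{k-1}-\tau_{\lceil\varepsilon k\rceil}\ge t_0\}$$
fails with probability $O(e^{-ck})$. On $\mathcal A_k$, we have $R\ge\varepsilon k\mu(t_0)$ after time $\tau_{k-1}$. Hence
$$Y_k:=k\big(1-e^{-(\tau_k-\tau_{k-1})}\big)\le C\mathcal E_k+k\mathbf 1_{\mathcal A_k^c},$$
so $(Y_k)$ is bounded in every $L^s$.

**3. Conclusion.** Put $X_k=k^\phi e^{-\tau_{k-1}}$. Then $X_k\le(W^*)^\phi$ and $X_k\to W^\phi$. Also,
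$$k^{\phi+1}p(k)=k^{\phi+1}\,\mathbb E[e^{-\tau_{k-1}}-e^{-\tau_k}]=\mathbb E[X_kY_k].$$

On $\{W>0\}$ we have $R(t)/D(t)\to\lambda$, and so $k(\tau_k-\tau_{k-1})=\phi\,\mathcal E_k(1+o(1))$. On $\{W=0\}$ we have $X_k\to0$. Thus $X_k(Y_k-\phi\,\mathcal E_k)\to0$ in probability. This sequence is bounded in $L^2$, so it also converges in $L^1$. Since $X_k$ and $\mathcal E_k$ are independent,
$$k^{\phi+1}p(k)=\phi\,\mathbb EX_k+o(1)\longrightarrow\phi\,\mathbb E[W^\phi].\qquad∎$$

## References

[1] D. Aldous, Asymptotic fringe distributions for general families of random trees, *Ann. Appl. Probab.* 1 (1991), 228–266.

[2] S. Banerjee, S. Bhamidi, P. Dey and A. Sakanaveeti, Network evolution with macroscopic delays: asymptotics and condensation, arXiv:2409.06048.

[3] S. Bhamidi, R. van der Hofstad, F. den Hollander and R. Ray, Network evolution with self-reinforcement, arXiv:2605.21459.

[4] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

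[5] S. Chatterjee, A new method of normal approximation, *Ann. Probab.* 36 (2008), 1584–1610.

[6] Y. Dahiya and F. den Hollander, Self-reinforced preferential attachment, arXiv:2507.19322.

[7] S. Dereich and P. Mörters, Random networks with sublinear preferential attachment: degree evolutions, *Electron. J. Probab.* 14 (2009), 1222–1267.

[8] L. Devroye, O. Fawzi and N. Fraiman, Depth properties of scaled attachment random recursive trees, *Random Structures Algorithms* 41 (2012), 66–98.

[9] C. Holmgren, S. Janson and M. Šileikis, Multivariate normal limit laws for the numbers of fringe subtrees in $m$-ary search trees and preferential attachment trees, arXiv:1603.08125.

[10] J. Korevaar, *Tauberian Theory: A Century of Developments*, Springer, 2004.

[11] P. L. Krapivsky and S. Redner, Organization of growing random networks, *Phys. Rev. E* 63 (2001), 066123.

[12] R. Lachièze-Rey and G. Peccati, New Berry–Esseen bounds for functionals of binomial point processes, *Ann. Appl. Probab.* 27 (2017), 1992–2031; arXiv:1505.04640.

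[13] T. F. Móri, The maximum degree of the Barabási–Albert random tree, *Combin. Probab. Comput.* 14 (2005), 339–348.

[14] O. Nerman, On the convergence of supercritical general (C-M-J) branching processes, *Z. Wahrsch. Verw. Gebiete* 57 (1981), 365–395.

[15] B. A. Rogozin, An estimate for concentration functions, *Theory Probab. Appl.* 6 (1961), 94–97.
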